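# A Superlogarithmic Lower Bound for Gossip with Opaque Identifiers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study gossip on an arbitrary $n$-node graph, where each node knows the identifiers of its neighbors and may call $k$ of them per round. For $k=1$, Haeupler showed that every node can hear from all its neighbors in $O(\log^2 n)$ rounds, using identifiers only through equality tests. The natural targets have been $O(\log n)$ rounds for this task and $O(D+\log n)$ rounds for rumor spreading on graphs of diameter $D$.

We prove that no protocol that uses identifiers in this way meets either target, even with unbounded messages and shared randomness. Both tasks require
$$\Omega\left(\frac{\log n\,\log\log n}{(\log\log\log n)^2}\right)$$
rounds on some graphs of diameter $o(\log n)$. The lower bound extends to every $k$. For $k\ge\log^3 n$ we nearly match it: with $\kappa=\log_k n$, the complexity of hearing from all neighbors lies between $\Omega(\kappa\log\kappa/\log\log\kappa)$ and $O(\kappa\log^2\kappa)$.

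## 1 Introduction

In a gossip protocol, each node calls few neighbors per round and exchanges information with them. The uniform `PUSH&PULL` protocol spreads a rumor on the complete graph in $\Theta(\log n)$ rounds [KSSV00], and tight bounds are known in terms of conductance [CGLP18] and vertex expansion [Gia14]. A bottleneck can slow it to linear time even when the diameter is constant.

*Adaptive* protocols overcome bottlenecks by calling neighbors they have not yet heard from. Their central primitive is *neighbor exchange*, also called local broadcast: every node must hear, possibly indirectly, from each of its neighbors. Its complexity is the cost of simulating one round of the LOCAL model by gossip. Censor-Hillel, Haeupler, Kelner and Maymounkov [CHKM12] solved it in $O(\log^3 n)$ rounds and deduced rumor spreading in $O(D+\operatorname{polylog} n)$ rounds. Haeupler [Hae15] obtained $O(\log^2 n)$ rounds deterministically. Recent work concentrates on message size [DMP26]. As for lower bounds, a connection to spanners shows that neighbor exchange needs logarithmic time up to $\log\log n$ factors [CHKM12]. We know of no published superlogarithmic bound.

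Cruciani, Forster and de Vos [CFV25] asked how much communication sublogarithmic rumor spreading requires. They showed that uniform gossip with $k$ calls per round takes $\Theta(\log_k n)$ rounds on the complete graph, and they analyzed it on small-set vertex expanders for $k>\log^3 n$. Their lower bound combines two obstacles, the diameter and the time $\log_k n$ needed for growth by a factor $k$ per round. One may hope that adaptivity removes every other obstacle.

> **Question:** *Can gossip with $k$ calls per round spread a rumor on every graph in $O(D+\log_{2k} n)$ rounds?*

### 1.1 Our Contribution

We answer the question negatively, already for $k=1$, for all protocols that treat identifiers as opaque names. The loss is a factor of almost $\log\log n$ (Theorem 1.2). The same bound holds for neighbor exchange.

We then show that a loss of this kind is the only one. For $k\ge\log^3 n$, a simple opaque protocol solves neighbor exchange on every graph in $O(\log_k n\cdot(\log\log_k n)^2)$ rounds (Theorem 1.3).

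### 1.2 Formal Statement of Our Results

**The model.** Nodes have distinct identifiers. Initially a node knows its identifier, its random bits, and an ordered list of its neighbors' identifiers. Positions in the list are *ports*. In each round a node calls at most $k$ ports, and both parties to a call exchange everything they knew at the start of the round. The *view* of a node is its initial state together with everything it has received. A node $z$ has *heard from* $x$ if a chain of calls in strictly increasing rounds leads from $x$ to $z$, regardless of who initiated them. Every node has heard from itself.

**Definition 1.1.** A protocol is *opaque* if the ports that a node calls are unchanged when the identifiers in its view are renamed injectively.

Thus identifiers may be stored, forwarded and tested for equality. This is how identifiers are described in the model section of [Hae15]. Uniform gossip and the neighbor exchange protocols of [CHKM12, Hae15] are opaque, if arbitrary choices are made in port order.

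**Lower bound.** Throughout, $1\le k\le n$ and $\kappa=\log n/\log(2k)$.

**Theorem 1.2.** *If $\kappa$ is sufficiently large, there is an $n$-node graph of diameter $O(\log n/\log(k\log\kappa))$ with the following property. For every opaque $k$-call protocol there is a port numbering under which rumor spreading and neighbor exchange both take*
$$\Omega\left(\frac{\log n}{\log(k\log\kappa)}\cdot\frac{\log\kappa}{\log\log\kappa}\right)$$
*rounds, with probability tending to $1$ as $\kappa\to\infty$. This holds even if the nodes share random bits and know the graph up to isomorphism.*

**Upper bound.** Here nodes know $n$ and use private random bits.

**Theorem 1.3.** *For $k\ge\log^3 n$, an opaque $k$-call protocol solves neighbor exchange on every $n$-node graph in $O(\kappa\log^2(\kappa+2))$ rounds, with probability $1-n^{-\omega(1)}$.*

Some consequences are worth stating.

- For $k=1$, Theorem 1.2 gives the bound in the abstract, on a graph of diameter $O(\log n/\log\log\log n)$.
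- For $k\ge\log\log n$, it gives $\Omega(\kappa\log\kappa/\log\log\kappa)$ rounds at diameter $O(\kappa)$.
- For $k\ge\log^3 n$, the opaque complexity of neighbor exchange is therefore $\kappa\log^{\Theta(1)}\kappa$.
- Repeating the protocol of Theorem 1.3 spreads all rumors in $O(D\kappa\log^2(\kappa+2))$ rounds, with no expansion assumption.

Theorem 1.2 does not cover protocols that order or hash identifiers. Restrictions of this type are familiar from message complexity, where the comparison-based lower bound of [AGPV90] is circumvented by hashing [KKT15]. The restriction matters here too: with a shared hash function, neighbor exchange on our graphs for $k=1$ takes $o(\log n)$ rounds (Section 5). We leave open the worst-case complexity of unrestricted protocols, and the exact power of $\log\kappa$.

### 1.3 Technical Challenges

**Delay without growth.** A tree can hide an edge for $T$ rounds, but it needs $2^{\Omega(T)}$ nodes to do so. To beat $\log n$, many nodes must share the structure that delays them. We give them one small graph each and rewire these copies into a graph of large girth. The result looks locally like a much larger tree. Each level of our recursion adds a constant to the ratio between the delay and the logarithm of the size, taken to a suitable base.

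**Identifiers leak.** Sharing creates cycles that are shorter than the total delay. An identifier that travels around such a cycle reveals a hidden edge. We therefore let only *typical* nodes share. Every route from a late part of the graph to a typical node crosses a region that is still blocked. The other nodes are rare enough to receive private structures.

**Progress at different scales.** In the upper bound, different parts of a graph can make progress at very different speeds. We handle this by moving to a distribution on nodes that is locally optimal for an entropy potential. From there, doubling the radius almost doubles the entropy that can be reached.

## 2 Warm-Up: The Opening Process and Timers on Trees

We first replace all opaque protocols by one monotone process. Graphs in this section have girth at least $4$.

Give every edge $e$ an independent uniform *label* in $[0,1]$ at each of its ends. For $\eta\in[0,1]$, the *$\eta$-process* produces increasing sets $O_t$ of *open* edges. The other edges are *closed*.

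To form $O_0$, first open the *noisy* edges, those with a label at most $\eta$. Then apply the following *closure rule* as long as possible: if all edges of a cycle are open, apart from at most three consecutive ones, open these as well. Put $O_t=O_0$ for $t<0$.

A path with edges $f_1,\dots,f_m$ is *$t$-timely* if $f_i\in O_{t-(m-i)}$ for all $2\le i\le m$. Its first edge is exempt. Round $t\ge1$ has two steps.

1. **Exposure.** Open every edge $e$ that lies on a cycle $C$ such that $C-e$ consists of two $(t-1)$-timely paths from the ends of $e$ to a common node. One path may be empty. We say that $C$ *exposes* $e$.
2. **Calls.** Simultaneously, every node opens the $k$ closed edges on which its own labels are smallest, or all its closed edges if there are fewer.

**Lemma 2.1.** *Run an opaque protocol with independent uniformly random port numberings. The execution can be coupled with the $0$-process so that every edge called in round $t$ lies in $O_t$.*

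*Proof.* Fix the identifiers and all random bits. We generate the port numberings lazily. *Revealing* an edge means fixing its port at both ends. Called edges are revealed when they are called. In addition, at the start of each round we reveal every edge $uv$ for which some node has heard both from $u$ and from a node $v'\ne u$ equal or adjacent to $v$. Its ports are chosen uniformly among the unrevealed ones.

Suppose that $z$ has heard from $u$ and that $uv$ is still unrevealed. Then the identifier of $v$ occurs in the view of $z$ only within the list of $u$. Permuting the unrevealed ports of $u$ therefore only renames identifiers in this view. By opacity and induction on the rounds, the revealed ports determine which ports are called next.

If $u$ calls $i\le k$ unrevealed ports, they must lead to a uniformly random sequence of $i$ distinct unrevealed edges. We choose those with the smallest labels at $u$. After doing this for all nodes, we fix the missing ports of the called edges uniformly. Given the history, the relative order of the remaining labels at each node is uniform. So the port numberings have the correct distribution.

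We show by induction that the edges revealed by the end of round $t$ lie in $O_t$. Suppose $uv$ is revealed at the start of round $t$. Take the two chains of calls from $u$ and $v'$, and prepend $vv'$ to the second if $v'\neq v$. Both walks avoid $uv$. Erase their loops, and stop both at the first node of one that lies on the other. This gives two $(t-1)$-timely paths that expose $uv$. Finally, an edge among the $k$ smallest unrevealed edges of a node is either open or among its $k$ smallest closed edges. ∎

We repeatedly compare the process on a graph $G$ with a process on a subgraph $B$ that uses the same labels.

**Lemma 2.2 (Comparison).** *Suppose that, just before a call step, every edge of $B$ that is open in $G$ is open in $B$. Then every edge of $B$ that a node of $B$ opens in $G$ in this step is open in $B$ after the step.*

*Proof.* At that node, fewer than $k$ edges with smaller labels are closed in $G$. So fewer than $k$ are closed in $B$. ∎

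The closure and exposure rules preserve the same inclusion as long as they use cycles inside $B$.

A *stub* is an extra half-edge at the root of a rooted graph. It has a label only at the root.

**Definition 2.3.** A connected rooted graph with a stub is a *$(T,\eta,\delta)$-timer* if, in the $\eta$-process, the stub is closed after round $T$ with probability at least $1-\delta$.

We *attach* a timer to a node, its *parent*, by making that node the other end of the stub. By comparison, a pendant timer runs no faster than it would alone, until the parent opens the stub.

Fix a sufficiently large integer $J$ and an integer $T_0\in[J^{10},J^{15}]$. For $0\le j\le J$ put
$$K=kJ^{20},\qquad \eta_j=K^{-200J(j+1)},\qquad F_j=K^J/\eta_j .$$
Let $X_0$ be the complete $K$-ary tree of depth $T_0$.

**Lemma 2.4.** *$X_0$ is a $(T_0,\eta_0,2/J)$-timer.*

*Proof.* We show by induction that the tree of depth $h\le T_0$ is an $(h,\eta_0,2/J)$-timer. This is clear for $h=0$. Call an edge from the root to a child *good* if its label at the root is in $(\eta_0,1/J]$ and the child's subtree, run alone, keeps its stub closed for $h-1$ rounds. The $K$ edges are good independently, each with probability at least $1/(4J)$. So at least $kT_0$ are good, except with probability $1/J$.

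In that case the root has $k$ closed good edges in each of the first $h$ rounds. It therefore opens only edges with labels at most $1/J$. The stub has such a label with probability $1/J$. ∎

We need one more Chernoff estimate. If each of $F_j$ edges is good independently with probability at least $\eta_j/4$, then
$$\Pr[\text{fewer than } kJ^{2J}\text{ are good}]\le e^{-K^J/32}\le \frac{K^{-2J^{2J}}}{2J^2}.\tag{1}$$

Fix $j<J$. Let $U_1=X_0$, and obtain $U_{a+1}$ by attaching $F_j$ copies of $U_a$ to every node of a copy of $X_0$.

**Lemma 2.5.** *If $aT_0\le J^{2J}$, then $U_a$ is an $(aT_0,\eta_{j+1},1/2)$-timer.*

*Proof.* For $a=1$, use Lemma 2.4 and comparison. In $U_{a+1}$, call an attaching edge *good* if its label at the parent is in $(\eta_{j+1},\eta_j]$ and its copy of $U_a$, run alone, keeps the stub closed for $aT_0$ rounds. By (1), except with probability $1/J$, every node of the top copy of $X_0$ has $kJ^{2J}$ good edges.

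During the first $aT_0$ rounds, these nodes then open only edges with labels at most $\eta_j\le\eta_0$. Such edges are open at time $0$ of the $\eta_0$-process on the top copy. Comparison with that process gives $T_0$ further rounds. The total failure probability is at most $3/J$. ∎

## 3 The Lower Bound on General Graphs

This section proves Theorem 1.2. We build timers $X_j$ with delay $T_j$ and at most $K^{\ell_j}$ nodes, where $\ell_0=2T_0$ and
$$M_j=\lceil 300\,T_j/\ell_j\rceil,\qquad T_{j+1}=(M_j+1)T_j,\qquad \ell_{j+1}=(M_j+\tfrac12)\ell_j .$$
The ratio $\rho_j=T_j/\ell_j$ satisfies $\rho_0=1/2$ and
$$\rho_{j+1}-\rho_j=\frac{\rho_j}{2M_j+1}\in\Big[\frac1{606},\frac1{600}\Big].\tag{2}$$
For $j\le J$ it follows that $M_j\le J$, that $\ell_j/2\le T_j\le J\ell_j$, and that $T_j\le J^{2J}$.

Edges will be *light* or *heavy*. The edges of $X_0$ are light, and heavy edges are directed from parent to child. Put $\sigma=J^3$. The *excess* of a path is $\sigma$ times the number of heavy edges it traverses forwards, minus its length.

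**Lemma 3.1.** *For $0\le j\le J$ there is a graph $X_j$ with these properties.*

1. *It has between $K^{\ell_j/10}$ and $K^{\ell_j}$ nodes, all within distance $\ell_j$ of the root.*
2. *Its girth exceeds $T_0$, and its degrees are at most $\Delta_j:=K^{200Jj+J+1}\le K^\sigma$. Each node has at most $K+2$ light edges and at most one incoming heavy edge. The root has no incoming heavy edge.*
3. *Every path has excess at most $3j\sigma T_j/T_0$. Paths ending at the root have excess at most $0$.*
4. *It is a $(T_j,\eta_j,2/J+j/J^2)$-timer.*

*Proof of Theorem 1.2.* Write $\ell_J=2T_0\Pi_J$, where $\Pi_J=\prod_{j<J}(M_j+\frac12)$ depends only on $J$. By (2), $\log\Pi_J=\Theta(J\log J)$. Choose the largest $J$ with
$$2J^{10}\,\Pi_J\log(kJ^{20})\le\log(n/2).$$
Then $J=\Theta(\log\kappa/\log\log\kappa)$ and $\log K=\Theta(\log(k\log\kappa))$. Increasing $J$ by one multiplies the left side by $O(J)$. Hence $T_0=\lfloor\log(n/2)/(2\Pi_J\log K)\rfloor$ lies in $[J^{10},J^{15}]$. With this choice, $|X_J|\le n/2$ and $\ell_J=\Theta(\log_K n)$.

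Join two copies of $X_J$ by merging their stubs into a bridge, and add leaves at one root to reach $n$ nodes. The diameter is at most $2\ell_J+1$. Until the bridge opens, comparison applies between the $0$-process on this graph and the $\eta_J$-process on each copy. So the bridge is closed after round $T_J$ with probability at least $1-6/J$.

By Lemma 2.1, no information has then crossed the bridge. By averaging, the probability bound holds for some fixed port numbering. Finally, $T_J\ge J\ell_J/606$ by (2). ∎

### 3.1 Proof of Lemma 3.1

Lemma 2.4 gives the case $j=0$. For the step, write $X,T,\ell,M,\eta,F$ for the objects with index $j$, and use primes for index $j+1$. Put
$$N=T/T_0,\qquad E=3j\sigma N,\qquad \lambda=\lceil\ell/40\rceil .$$
Since $\sigma N\le\ell/J^6$, the quantities $M\sigma N$ and $ME$ are $O(\ell/J^4)$. We use this without further comment.

Excess controls the size of balls. Suppose a graph obeys the degree bounds of property 2 and all its paths have excess at most $A$. A path of length $i$ has at most $(i+A)/\sigma$ forward heavy steps, and there are at most $2K$ choices for any other step. So at most $2^i(2K)^iK^{i+A}$ paths of length $i$ start at a given node. Hence
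$$\text{every ball of radius } r \text{ has at most } K^{3r+A}\text{ nodes.}\tag{3}$$

#### 3.1.1 The construction

**The folded tree $W$.** Each node has a *height* and a *debt*. The root has height $N$ and debt $s=\lceil\ell/10\rceil$. A node of height $a$ and debt $c$ has the following children:

- if $c>0$, it has $K+1$ light children of height $a$ and debt $c-1$;
- if $a>1$, it has $F$ heavy children of height $a-1$ and debt $c+\sigma$.

Finally, each set of $K+1$ siblings of debt $0$ is made into a clique. These light edges are the *clique edges*.

Every node of $W$ has at least $K+1$ light neighbors. Every node is within distance $r_W=s+(\sigma+1)N$ of the root. Paths in $W$ have excess at most $\sigma N$, so (3) gives
$$K^{\ell/10}\le|W|\le K^{3r_W+\sigma N}\le K^{\ell/3}.$$
A downward path from debt $c$ to debt $0$ with $h$ heavy edges has $c+\sigma h$ light edges. Its excess is therefore at most $-c$.

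**The stages.** Copies of $X$ are called *blocks*. Stage $M$ is a single block, whose root and stub are those of $X'$. For $i=M,\dots,2$, attach $F$ blocks of stage $i-1$ to every node of stage $i$.

A node is *deep* if its distance from the root of its block is at least $\lambda$. By (3), a block has at most $K^{3\lambda+E}\le\frac12K^{\ell/10}$ nodes that are not deep. A node $x_1$ of stage $1$ determines a sequence $x_1,\dots,x_M$, where $x_{i+1}$ is the parent of the block of $x_i$. We call $x_1$ *typical* if all of $x_1,\dots,x_M$ are deep.

To every atypical node of stage $1$, attach $F$ blocks of stage $0$. Call the resulting graph $Y$. To every typical node, attach $F$ copies of $W$. All attaching edges are heavy. The $F$ attaching edges below a node of stage at least $1$ are its *guards*.

**Rewiring.** For each clique edge $ab$ of $W$, replace its copies by a perfect matching between all copies of $a$ and all copies of $b$. We choose the matchings in Claim 3.2. The result is $X'$. A cycle is *long* if it is not contained in a block. Every long cycle uses a rewired edge.

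#### 3.1.2 Size, excess and girth

The degree bounds are immediate. The size and excess bounds below hold for every choice of matchings.

**Size.** The number of copies of $W$ is at least
$$(FK^{\ell/10}/2)^M\ge K^{M\ell/10}\ge K^{30T}.\tag{4}$$
So $|X'|\ge K^{(M+1)\ell/10}\ge K^{\ell'/10}$.

The copies of $W$ have at most $F^MK^{M\ell+\ell/3}$ nodes in total. There are at most $MF^{M-1}K^{(M-1)\ell+\ell/10}$ atypical nodes, so stage $0$ has at most $MF^MK^{M\ell+\ell/10}$ nodes. Adding stages $1,\dots,M$ gives
$$|X'|\le(2M+1)F^MK^{M\ell+\ell/3}\le K^{\ell'}.$$
A node in a copy of $W$ is within distance $M(\ell+1)+r_W$ of the root. A node of stage $0$ is within distance $M(\ell+1)+\lambda$, because one of its $x_i$ is not deep. Both bounds are at most $\ell'$. This proves property 1.

**Excess.** A path in $Y$ first climbs through blocks, leaving each at its root. It then visits a top block and descends through at most $M$ more. Its excess is thus at most $E_Y=(M+1)(E+\sigma)$, and at most $0$ if it ends at the root of $Y$. Note that $E_Y+\sigma\le s$.

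Split a path of $X'$ at its rewired edges. Every piece except the last ends at a node of debt $0$. If such a piece avoids $Y$, it goes up and then down in one tree, so its excess is at most $0$. If it meets $Y$, its excess is at most $E_Y+\sigma-s\le0$. The last piece has excess at most
$$E_Y+\sigma+\sigma N\le3(j+1)\sigma T'/T_0,$$
and at most $0$ if it ends at the root. This proves property 3.

The next argument is a switching in the style of Erdős and Sachs [ES63].

**Claim 3.2.** *The matchings can be chosen so that every long cycle has length greater than $8T$.*

*Proof.* Choose them to maximize the length $g$ of a shortest long cycle, and then to minimize the number of long cycles of length $g$. Suppose $g\le8T$, and let $ab$ be a rewired edge on such a cycle. By (3) and property 3, fewer than $K^{30T}$ nodes are within distance $8T+2$ of $a$. By (4), the same matching has an edge $a'b'$ with $a'$ farther away than this. Replace $ab,a'b'$ by $ab',a'b$.

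A cycle through a new edge either contains an old path between $\{a,b\}$ and $\{a',b'\}$, or consists of both new edges, an $a$–$b$ path and an $a'$–$b'$ path. In the first case its length exceeds $8T$. In the second its length is at least $2g$. We have destroyed a long cycle of length $g$ and created none of length at most $g$, a contradiction. ∎

This completes property 2. It also shows that the rewired graph contains the trees of Lemma 2.5.

**Claim 3.3.** *The guards of a typical node $x$ lead to the roots of $F$ disjoint copies of $U_N$, contained as subgraphs in the rewired copies of $W$.*

*Proof.* Map the root of $U_N$ to the lower end of a guard, and continue downwards. Within a copy of $X_0$, send the children of a node to $K$ distinct light neighbors of its image, avoiding the image of its parent. Send its attaching edges to the $F$ outgoing heavy edges of its image. These exist because light edges preserve height.

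Doing this for all guards gives a locally injective map from a tree of depth at most $2T$ rooted at $x$. Two nodes with the same image would yield a long cycle of length at most $4T$. ∎

The trees of different typical nodes overlap heavily. This overlap is the source of the saving.

#### 3.1.3 The initial components are small

We use the intermediate-scale argument of Aizenman and Lebowitz [AL88]. Stubs are ignored here.

**Claim 3.4.** *Let $0\le i\le J$, and let $G$ have girth greater than $T_0$ and degrees at most $\Delta_i$. In the $\eta_i$-process, some component of $O_0$ has at least $\lambda$ edges with probability at most $2|G|K^{-100J\lambda}$.*

*Proof.* Build $O_0$ from edge-disjoint connected *clusters*, starting with the individual noisy edges. Merge two clusters whenever they share a node. When none do, apply the closure rule once, and merge the new edges with the at most two clusters that contain the rest of the cycle.

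The second operation adds at most three edges and at least one independent cycle. So a cluster of cycle rank $z$ has at most $3z$ edges that are not noisy. If some component has at least $\lambda$ edges, then the first cluster to reach that size has $m\in[\lambda,2\lambda+1]$ edges.

This cluster has $z\le m/(3J^2)$. Otherwise it contains a cycle, so $m>T_0$ and $z\ge2$. It has $m-z+1$ nodes, so its average degree is at least $2+1/(3J^2)$. Theorem A.1 then gives it at least $e^{J^7}$ nodes, whereas $m\le J^{2J}$.

Thus at least $(1-J^{-2})m$ of its edges are noisy. A given node lies in at most $(6\Delta_i)^m$ connected subgraphs with $m$ edges. Hence the probability is at most
$$|G|\sum_{m\ge\lambda}(6\Delta_i)^m\,2^m(2\eta_i)^{(1-J^{-2})m}\le|G|\sum_{m\ge\lambda}K^{-100Jm}.\qquad∎$$

#### 3.1.4 The timer property

Let $(O_t)$ be the $\eta'$-process on $X'$. For a block $B$ with its stub, let $(O_t^B)$ be the $\eta$-process on $B$ with the same labels. For a tree $B$ from Claim 3.3, let $(O_t^B)$ be the $\eta'$-process on $B$.

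Call a guard *good* if its label at the parent is in $(\eta',\eta]$ and it is not in $O_T^B$, where $B$ is the block or tree below it. The guards of one node depend on disjoint sets of labels. By induction and Lemma 2.5, each is good with probability at least $\eta/4$.

By (1), Claim 3.4 and $|X'|\le K^{(J+1)\ell}$, the following hold together with probability at least $1-1/J^2$:

- every node of stage at least $1$ has at least $kT'$ good guards;
- every component of $O_0$, and of $O_0^B$ for every block $B$, has fewer than $\lambda$ edges.

Assume both. Give the edges of a block, and its stub, the stage of the block. Give stage $0$ to the trees of Claim 3.3 and to all edges outside $Y$.

**Claim 3.5.** *The following hold for every $t\ge0$.*

*(a) If $B$ is a block of stage $i\ge1$ and $t\le iT$, then every edge of $O_t$ inside $B$ lies in $O_0^B$.*

*(b) Let $B$ be a block or tree of stage $i$, and let $t\le(i+1)T$. Suppose its parent, if any, has not opened the stub by round $t$, through a noisy label or a call. Then every edge of $O_t$ in $B$, including the stub, lies in $O^B_{t-iT}$.*

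*(c) If $t\le(i+1)T$, no long cycle exposes an edge of stage $i$ in round $t$.*

*Proof.* The components of $O_0$ are too small to contain a long cycle. So the closure rule acts only inside blocks. Since $\eta'\le\eta$, the claim holds for $t=0$. Let $t\ge1$, and assume it for earlier times.

*Part (c).* Suppose a long cycle $C$ exposes an edge $e$ of stage $i$. One of the two timely paths has at least $4T$ edges. Delete its first edge and its last $2T$ edges. The remaining path $P$ has at least $2T-1$ edges, all in $O_{t-1-2T}$, and $t-1-2T<(i-1)T$. If $i\le1$, then $P\subseteq O_0$, which is impossible.

Let $i\ge2$. By (a), $P$ has fewer than $\lambda$ consecutive edges in any block of stage at least $i-1$. Let $Q$ be the maximal segment of $C$ in $Y$ that contains $e$. It starts at a typical node, climbs to a top block of stage at least $i$, and descends to another typical node. In every block other than the top one, $Q$ joins the root to a deep node and so uses at least $\lambda$ edges. Therefore $P$ cannot contain the whole segment of $Q$ in such a block of stage at least $i-1$.

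Now $P$ starts either in stage at least $i$ or at the root of a block of stage $i-1$. It follows that $P$ never gets below stage $i-1$, and that it meets at most three blocks. Hence $|P|\le3\lambda+2<2T-1$, a contradiction.

*Parts (a) and (b).* Let $x$ be a node in a block $B$ of stage $i\ge1$, and let $t\le iT$. Its guards have stage $i-1$. By (b) at time $t-1$ and (c) at time $t$, every good guard that $x$ has not itself opened is closed when $x$ makes its calls. At least $kT'-k(t-1)\ge k$ such guards remain. So $x$ opens only edges on which its label is at most $\eta$. Those among them that belong to $B$, including the stub, lie in $O_0^B$. An edge exposed by a cycle inside $B$ also lies in $O_0^B$, by the closure rule. Together with (c), this proves (a), and it proves (b) for $t\le iT$.

For $t>iT$, part (c) shows that edges of $B$ are exposed only by cycles inside $B$. By induction, these cycles also expose them in round $t-iT$ of the process on $B$. Lemma 2.2 handles the calls. ∎

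Apply (b) to the block of stage $M$ at time $T'=(M+1)T$. The stub of $X'$ can be open only if it lies in $O_T^B$. So the failure probability grows by at most $1/J^2$. This proves property 4 and Lemma 3.1. ∎

## 4 A Nearly Matching Multi-Call Protocol

This section proves Theorem 1.3, with notation independent of Section 3. We assume $n$ is large. Put $b=k^{1/2}$ and $q=k^{1/8}$, so that $b/q=\omega(\log n)$. Let $h\ge48$ be the least integer with $2^h\ge2\log_q n$. Put
$$\varepsilon=c/h^2,\qquad T=\lceil13\cdot2^h/\varepsilon\rceil=O(\kappa\log^2(\kappa+2)),$$
where $c>0$ is a sufficiently small absolute constant.

**The protocol.** Nodes mark some edges as *links*. Let $L_t$ be the graph of links created in rounds up to $t$. An edge $uv$ is *settled* after round $t$ if $\operatorname{dist}_{L_s}(u,v)\le t-s+1$ for some $s\le t$. Let $G_t$ be the graph of edges unsettled at the start of round $t$, and let $d_t$ denote its degrees. In round $t\le T$, each node $x$ does the following:

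1. It links each of its edges in $G_t$ independently with probability $\min\{1,b/d_t(x)\}$.
2. It calls all links it has ever created.

After round $t$, a node knows its ball of radius $t-s+1$ in $L_s$. So both ends of an edge know whether it is settled, and if it is, they have heard from each other. It suffices to show that $G_T$ has no edges.

Sampling neighbors not yet heard from is the approach of [CHKM12, Hae15], and a single round of such sampling is studied in [HKTZZ19]. Here we resample in every round and settle edges at all distance scales at once.

### 4.1 Properties of the Sample

Give an edge linked in round $t$ a weight $w_t$ equal to the inverse of its probability of being linked in that round. All other pairs have weight $0$. Put $\hat d_t(x)=\sum_yw_t(xy)$.

**Lemma 4.1.** *With probability $1-n^{-\omega(1)}$, no node creates more than $k$ links, and $d_t/2\le\hat d_t\le2d_t$ for all $t\le T$. Moreover, if $A,B$ are balls of radius $R$ in $L_s$ and $s+4R+2\le t\le T$, then*
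$$\sum_{x\in A,\;y\in B}\frac{w_t(xy)}{d_s(x)}\le\frac1q.\tag{5}$$

*Proof.* The first two statements follow from Chernoff bounds, since $2bT\le k$ and $w_t(xy)\le\max\{1,d_t(x)/b\}$.

For (5), condition on the first $s$ rounds. Consider the pairs $(x,y)\in A\times B$ with $xy\in G_{s+1}$, and let $\mu$ be the sum of $1/d_s(x)$ over them. If one of these edges is linked in round $s+1$, all are settled after round $s+4R+1$, and the sum in (5) vanishes. This is certain if some such $x$ has $d_s(x)\le b$. Otherwise it has probability at least $1-e^{-b\mu}$.

We may therefore assume that $\mu\le1/(2q)$ and that all these degrees exceed $b$. Given $G_t$, the sum in (5) then has mean at most $1/(2q)$, and each edge contributes independently at most $2/b$. It exceeds $1/q$ with probability $e^{-\Omega(b/q)}$. A union bound over the polynomially many choices finishes the proof. ∎

The rest of the proof is deterministic. Logarithms, entropy $\mathrm H$ and mutual information $\mathrm I$ are now in base $q$.

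### 4.2 Stable States

A *state* is a pair $(\nu,t)$, where $1\le t\le T$ and $\nu$ is a distribution on the non-isolated nodes of $G_t$. Define
$$\Lambda(\nu,t)=\mathrm H(\nu)+\mathbb E_\nu\log d_t,\qquad \Psi(\nu,t)=\mathrm H(\nu)+\Lambda(\nu,t)\in[0,3\log n].$$
Let $P_t(x,y)=w_t(xy)/\hat d_t(x)$. A *move* is a finite sequence of operations of two kinds:

- a *rewind* $(\nu,t)\to(\nu,t-1)$, of cost $\varepsilon$;
- a *step* $(\nu,t)\to(\nu P_t,t)$, of cost $1$.

A rewind does not decrease $\Lambda$. A step decreases it by at most $\log4\le0.01$. Indeed, $\hat d_t$ is stationary for $P_t$, so $\mathrm H(\nu)+\mathbb E_\nu\log\hat d_t$ cannot decrease, by data processing.

A state is *$\gamma$-stable* if no move from it increases $\Psi$ by more than $\gamma$ times its cost. We use two facts.

**(S1)** For $\gamma>0$, from any state some move reaches a $\gamma$-stable state and increases $\Psi$ by at least $\gamma$ times its cost. To see this, maximize the increase minus $\gamma$ times the cost.

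**(S2)** From a $\frac14$-stable state, a move increases $\mathrm H=\Psi-\Lambda$ by at most a third of its cost.

A *coupling* of $\nu$ in $L_t$ with *radius* $R$ is a pair $(X,X')$, each with law $\nu$, such that $\operatorname{dist}_{L_t}(X,X')\le R$ always. Its *information* is $\mathrm I(X;X')$. The state $(\nu,t)$ is *$(R,a)$-spread* if there is such a coupling with information at most $\mathrm H(\nu)-a$. This forces $a\le\log n$.

Couplings can be pulled back. Suppose a move of cost $r$ leads from $(\nu,t)$ to $(\nu^*,t^*)$. Applying the time reversal of its steps independently to both sides of a coupling of $\nu^*$ in $L_{t^*}$ gives a coupling of $\nu$ in $L_t$. The radius grows by at most $2r$, and the information does not grow.

**Lemma 4.2.** *Let $(\nu,t)$ be a state. Suppose $\nu$ and $\nu P_t$ have couplings in $L_s$ with radii $R_1,R_2$ and informations $I_1,I_2$, where $t\ge s+4\max\{R_1,R_2\}+2$. Then $\nu$ has a coupling in $L_t$ with radius $R_1+R_2+2$ and information at most*
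$$I_1+I_2-\mathrm H(\nu)+\Psi(\nu,s)-\Psi(\nu,t)-0.99 .$$

*Proof.* Draw $X\sim\nu$ and $Y\sim P_t(X,\cdot)$. Then draw $X'$ from $X$ and $Y'$ from $Y$ independently, using the two couplings. The chain rule gives
$$\mathrm I(X';Y')=I_1+I_2-\mathrm H(X,Y)+\mathrm H(X,Y\mid X',Y').$$
We have $\mathrm H(X,Y)=\mathrm H(\nu)+\mathbb E\log(\hat d_t(X)/w_t(XY))$. Given $X',Y'$, the pair $(X,Y)$ lies in a product of two balls. So (5) and Gibbs' inequality give
$$\mathrm H(X,Y\mid X',Y')\le-1+\mathbb E\log\frac{d_s(X)}{w_t(XY)}.$$
Since $\hat d_t\ge d_t/2$, this bounds $\mathrm I(X';Y')$ as claimed. Apply the time reversal of the step to $Y'$ to obtain $X''\sim\nu$. Then $(X',X'')$ is the required coupling. ∎

**Lemma 4.3.** *Let $(\nu,t)$ be $\frac14$-stable, and let $m\ge1$ be an integer with $t>8m^2$. Suppose $\mathrm H(\nu)-\mathrm H(\nu P_{t'})\ge\delta$ for all $t'\in[t-8m^2,t]$. Then $(\nu,t)$ is $(2m,\;m(\delta+0.99)-2\varepsilon m^2)$-spread.*

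*Proof.* Start with the identity coupling at time $t-8m^2$. Apply Lemma 4.2 $m$ times, at intervals of $8m$ rounds, always using the identity coupling for the second distribution. The terms involving $\Psi$ telescope. By stability, their sum is at most $2\varepsilon m^2$. ∎

### 4.3 Doubling the Radius

For $48\le j\le h$ put
$$\alpha_j=20\,(2^{-j/4}+\sqrt\varepsilon),\qquad\theta_j=\sum_{i=48}^{j-1}\alpha_i,\qquad\gamma_j=\tfrac14-\theta_j .$$
For small $c$ we have $\theta_h\le1/8$.

**Lemma 4.4.** *Let $48\le j\le h$ and $u=2^j$. Every $\gamma_j$-stable state $(\nu,t)$ with $t\ge u/\varepsilon$ is $((4+\theta_j)u,\,(1-\theta_j)u)$-spread.*

*Proof.* For $j=48$ take $m=2u$. For small $c$ we have $8\varepsilon m^2\le1/5$. By (S2), Lemma 4.3 applies with $\delta=-0.4$ and gives the result.

Assume the lemma for $j<h$. Let $S=(\nu,t)$ be $\gamma_{j+1}$-stable with $t\ge2u/\varepsilon$. Put $m=\lceil\sqrt u\,\rceil$, so that $8m^2\le9u$.

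**Case 1.** *For all $t'\in[t-8m^2,t]$ we have $\mathrm H(\nu)-\mathrm H(\nu P_{t'})\ge3\sqrt u$.* By Lemma 4.3, $S$ is $(2m,2u)$-spread, which is more than we need.

**Case 2.** *The inequality fails for some $t'$.* Put $s=t'-21u$, $S_1=(\nu,s)$ and $S_2=(\nu P_{t'},s)$. Each $S_i$ is reached from $S$ at cost at most $r_0=1+30\varepsilon u$, and
$$\Psi(S_i)\ge\Psi(S)-3\sqrt u-0.01 .$$
Use (S1) to move from $S_i$ to a $\gamma_j$-stable state $S_i^*$, at some cost $r_i$. The stability of $S$ gives
$$\gamma_jr_i-3\sqrt u-0.01\le\gamma_{j+1}(r_0+r_i).$$
Hence $\alpha_jr_i\le4\sqrt u+8\varepsilon u$. Since $\alpha_j^2u\ge400(\sqrt u+\varepsilon u)$, we get $r_i\le\alpha_ju/50$. Also $r_0\le\alpha_ju/50$.

In particular, the time of $S_i^*$ is at least $t-(r_0+r_i)/\varepsilon\ge u/\varepsilon$, so the induction hypothesis applies to it. By (S2), its entropy is at most $\mathrm H(\nu)+\alpha_ju/25$. Pulling back gives couplings of $\nu$ and $\nu P_{t'}$ in $L_s$ with
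$$R_i\le(4+\theta_j+\alpha_j/25)\,u\le5u,\qquad I_i\le\mathrm H(\nu)-(1-\theta_j-\alpha_j/25)\,u .$$
Apply Lemma 4.2 at time $t'$. We have $\Psi(\nu,s)-\Psi(\nu,t')\le\Psi(\nu,s)-\Psi(\nu,t)\le r_0$. The resulting coupling lies in $L_{t'}\subseteq L_t$. Its radius is at most $(4+\theta_{j+1})2u$, and its information is at most $\mathrm H(\nu)-(1-\theta_{j+1})2u$. ∎

*Proof of Theorem 1.3.* Suppose $G_T$ has an edge, and take any state at time $T$. By (S1), a move of cost at most $3\log n/\gamma_h\le12\cdot2^h$ reaches a $\gamma_h$-stable state. Its time is at least $2^h/\varepsilon$. By Lemma 4.4, it is $(R,a)$-spread with $a\ge\frac78\cdot2^h>\log n$, which is impossible. ∎

## 5 On Protocols That Hash Identifiers

Suppose the nodes share a random function that gives each unordered pair of identifiers an independent uniform priority. This use of identifiers is not opaque. In every round, let each node call its edge of least priority among those on which no call has yet taken place.

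**Lemma 5.1.** *If the graph has an orientation with out-degrees at most $a\le\sqrt{\log n}$, this single-call protocol solves neighbor exchange in $O(\log n/\log\log n)$ rounds with high probability.*

*Proof.* We use a delay sequence, as in the analysis of packet routing [Ran91]. Suppose an edge $e_T$ is unused after round $T$. In that round its tail called an edge $e_{T-1}$ of smaller priority, which was unused after round $T-1$. Continuing gives edges $e_0,\dots,e_T$ of increasing priority, where the tail of $e_i$ is an end of $e_{i-1}$.

There are at most $na(2a)^T$ such sequences of distinct edges, and each has increasing priorities with probability $1/(T+1)!$. For $T=C\log n/\log\log n$ and $C$ large, the product is $n^{-\Omega(C)}$. ∎

In the graphs of Theorem 1.2, orient the heavy edges and the edges of the added leaves towards the parent, and the other edges arbitrarily. For $k=1$, the out-degrees are at most $K+3=(\log\log n)^{O(1)}$. On these graphs, neighbor exchange thus takes $\omega(\log n)$ rounds with opaque identifiers and $o(\log n)$ rounds with a shared hash function.

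## A Useful Inequalities

### A.1 Counting in Graphs

**Theorem A.1** (from [AHL02]). *A graph with average degree $d\ge2$ and girth $g$ has at least $(d-1)^{g/2-1}$ nodes.*

In a graph of maximum degree $d$, a given node lies in at most $(ed)^{m-1}$ connected sets of $m$ nodes. Applied to the line graph, this standard bound gives the count $(6\Delta)^m$ used in Claim 3.4.

### A.2 Concentration and Entropy

**Chernoff bounds.** Let $Z$ be a sum of independent random variables with values in $[0,a]$. If $\mathbb EZ\ge\mu$, then $\Pr[Z\le\mu/2]\le e^{-\mu/(8a)}$. If $\mathbb EZ\le\mu$, then $\Pr[Z\ge2\mu]\le e^{-\mu/(3a)}$.

**Gibbs' inequality.** If $f$ is positive on the support of a finite random variable $Z$, then $\mathrm H(Z)\le\log\sum_zf(z)-\mathbb E\log f(Z)$, where the sum is over that support.

**Data processing.** Applying the same Markov kernel to two distributions does not increase their relative entropy. Applying independent kernels to two random variables does not increase their mutual information.
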